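# Excluding a tripod as a self-intersection: the exact width bound and complete dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dabrowski, Lozin, Milanič, Munaro, Paulusma and Zamaraev proved that a non-complete graph with no false twins, no clique cutset of size at most 2, and no self-intersection isomorphic to $tS_{t,t,t}$ has treewidth at most some constant $c(t)$. We show that the optimal constant is exactly $3t^2+t-2$ for every $t\ge17$. The hypothesis on twins can be dropped, with complete bipartite graphs as the only new exceptions, and we give a version of the theorem that has a converse. We then determine which finitely defined self-intersection-closed classes have bounded clique-width or bounded twin-width. This confirms the same authors' conjecture on clique-width and refutes their prediction on twin-width. We also answer their question on weighted induced matchings.

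## 1. Introduction

Graphs are finite and simple. A graph $H$ is an *si-subgraph* of $G$ if it is an intersection of finitely many isomorphic copies of $G$, where both vertex sets and edge sets are intersected. Let $\mathrm{Si}(M)$ be the class of graphs with no si-subgraph in the set $M$. This class is hereditary.

A *tripod* is a forest whose components are paths and subdivided claws. Let $S_t=S_{t,t,t}$ be the subdivided claw with three legs of length $t$, and let $\mathcal X_t=\mathrm{Si}(tS_t)$. A *2-atom* is a connected graph with no clique cutset of size at most 2.

### Previous results

Alekseev and Sorochan [2] introduced self-intersections and solved Maximum Independent Set in polynomial time on $\mathrm{Si}(P_k)$. The strongest structural result known to us is the following.

**Theorem A** (Dabrowski et al. [8, Theorem 3]). *For every $t$ there is a constant $c$ such that every 2-atom in $\mathcal X_t$ without false twins is complete or has treewidth at most $c$.*

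Write $c(t)$ for the least such constant. No explicit bound is given in [8]. The proof uses the Ramsey-type treewidth dichotomy of Lozin and Razgon [14], which Hickingbotham [11] extended to pathwidth.

For finite $M$, the authors of [8] deduce that Maximum Weight Independent Set is polynomial on $\mathrm{Si}(M)$ if $M$ contains a tripod, and NP-hard otherwise. They prove dichotomies for clique-width and induced matchings within bipartite graphs only. For general graphs, they:

- conjecture that some class excluding a tripod has unbounded clique-width;
- state their belief that all such classes have bounded twin-width;
- ask for the induced matching dichotomy, including the weighted case.

### New results

**Theorem 1.** *Let $F$ be a tripod on $h$ vertices, each component of which is a subgraph of $S_t$. Every 2-atom in $\mathrm{Si}(F)$ is complete, is complete bipartite, or has pathwidth at most*
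$$p=\max\{h-2,\ 51t\}.$$

**Theorem 2.** *We have $c(t)=3t^2+t-2$ for all $t\ge17$. For $3\le t\le16$ we have $3t^2+t-2\le c(t)\le51t$.*

Bounded width does not exclude any tripod, so Theorem A has no converse. The next result characterizes the 2-atoms up to a constant factor in $t$.

**Theorem 3.** *Every 2-atom in $\mathcal X_t$ is complete, is complete bipartite, or does not contain $(17t)S_{17t}$ even as a subgraph. Conversely, every graph of these three kinds belongs to $\mathcal X_{17t}$.*

An *octopus* is a graph $H$ with a possibly empty clique $K$ such that each component of $H-K$ is a path joined to $K$ by at most one edge, and this edge is at an end of the path.

**Theorem 4.** *For a finite set $M$ of graphs, the following are equivalent.*

1. *$\mathrm{Si}(M)$ has bounded clique-width.*
2. *$\mathrm{Si}(M)$ has bounded twin-width.*
3. *$M$ contains a tripod and an octopus (possibly the same graph).*
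4. *For some $k$, every block of every graph in $\mathrm{Si}(M)$ is complete, is complete bipartite, or has treewidth at most $k$.*

In particular, $\mathrm{Si}(2K_{1,3})$ has unbounded clique-width and unbounded twin-width.

**Theorem 5.** *Let $M$ be a finite set of graphs.*

**(a)** *Suppose $M$ contains a tripod, and fix an integer $r$ and an $\mathrm{MSO}_1$ sentence $\varphi$. Given $G\in\mathrm{Si}(M)$ with nonnegative vertex weights, one can in polynomial time find a maximum-weight set $X$ with $\omega(G[X])\le r$ and $G[X]\models\varphi$, or report that none exists.*

**(b)** *Maximum Weight Induced Matching is polynomial on $\mathrm{Si}(M)$ if $M$ contains a tripod. Otherwise it is NP-hard, even without weights.*

**(c)** *Dominating Set is polynomial on $\mathrm{Si}(M)$ if $M$ contains a tripod and an octopus. Otherwise it is NP-hard.*

The case $r=1$ of (a) gives the independent set algorithm of [8]. Part (a) also covers weighted Feedback Vertex Set, weighted Odd Cycle Transversal and Longest Induced Path.

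Our proofs use neither Theorem A nor Ramsey theory. We treat the exclusion of an si-subgraph as a rule that forces edges, as in graph bootstrap percolation (see [10]). In a graph of large pathwidth, the rule produces a subgraph of large minimum degree. In a 2-atom, that subgraph then grows to the whole graph.

## 2. Closing a non-edge

An *embedding* is an injective map that preserves edges. "Contains" refers to subgraphs that need not be induced. We write $x\sim y$ for adjacency and $|H|$ for $|V(H)|$.

For a non-edge $uv$ of $H$, we say that $G$ **closes** $(H,uv)$ if every embedding of $H$ in $G$ maps $u$ and $v$ to adjacent vertices. This property passes to induced subgraphs of $G$. The following criterion sharpens [8, Lemma 2].

**Lemma 6.** *$H$ is an si-subgraph of $G$ if and only if $G$ contains $H$ and there is no non-edge $uv$ of $H$ such that $G$ closes $(H,uv)$.*

*Proof.* Suppose $H$ is an intersection of copies of $G$. Each copy gives an embedding of $H$ in $G$, and each non-edge of $H$ is a non-edge in some copy.

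Conversely, take a list of at least two embeddings, with repetition allowed, such that each non-edge of $H$ is sent to a non-edge by one of them. For each listed embedding $\phi$, form a copy of $G$ by renaming $\phi(w)$ as $w$ for all $w\in V(H)$ and giving all other vertices fresh names. These copies intersect in $H$. ∎

Bienstock, Robertson, Seymour and Thomas [3] proved that a graph of pathwidth at least $m-1$ has every $m$-vertex forest as a minor. A minor of maximum degree at most 3 occurs as a subdivision, and every subdivision of a tripod contains that tripod. This gives the only external result needed for Theorems 1–3.

**Fact 7.** *A graph of pathwidth at least $m-1$ contains every tripod on $m$ vertices.*

## 3. A long spider forces a biclique

An *$r$-spider* in $G$ is a subdivided claw contained in $G$ whose legs all have length at least $r$. We denote its centre by $c$ and its legs, in any order, by $(x_1,x_2,\dots)$, $(y_1,y_2,\dots)$ and $(z_1,z_2,\dots)$. Legs are listed outwards and do not include the centre.

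**Lemma 8.** *Let $uv$ be a non-edge of $S_t$. If $G$ closes $(S_t,uv)$ and contains $S_{17t}$, then $G$ contains $K_{3t+2,3t+2}$.*

*Proof.* Let $d$ be the distance between $u$ and $v$ in $S_t$, so $2\le d\le2t$. We first prove:

> **(R)** The centre of every $4t$-spider is adjacent to the $d$-th vertex of each leg.

*Case 1: $u$ or $v$ is the centre.* Then (R) is immediate.

*Case 2: there are $a,b\in\{1,\dots,t\}$ with $a+b=d$ such that $x_a\sim y_b$ in every $3t$-spider.* This holds, in particular, when $u$ and $v$ lie on different legs.

Take a $4t$-spider. Since $x_a\sim y_b$, the vertex $x_a$ is the centre of a $3t$-spider with legs
$$(x_{a-1},\dots,x_1,c,z_1,z_2,\dots),\qquad(x_{a+1},x_{a+2},\dots),\qquad(y_b,y_{b+1},\dots).$$
The $a$-th vertex of the first leg is $c$, and the $b$-th vertex of the second is $x_d$. Hence $c\sim x_d$.

*Case 3: $u$ and $v$ lie on one leg, in positions $a\ge1$ and $a+d\le t$.*

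Take a $3t$-spider. Suppose $x_a\sim x_j$ with $a<j\le a+t$. Replacing the first leg by $(x_1,\dots,x_a,x_j,x_{j+1},\dots)$ gives $x_a\sim x_{j+d-1}$. Starting from $j=a+1$, we therefore reach an index $j$ with $x_a\sim x_j$ and $a+t<j<2t$.

Now $x_j$ is the centre of a $t$-spider with legs
$$(x_{j-1},\dots,x_{j-t}),\qquad(x_{j+1},\dots,x_{j+t}),\qquad(x_a,\dots,x_1,c,y_1,y_2,\dots).$$
Positions $a$ and $a+d$ of the last leg hold $x_1$ and $y_{d-1}$. Thus $x_1\sim y_{d-1}$ in every $3t$-spider, and Case 2 applies. This proves (R).

Put $r=4t$ and fix a $17t$-spider. If $c\sim x_j$ and $j\le r$, then (R), applied with the leg $(x_j,x_{j+1},\dots)$, gives $c\sim x_{j+d-1}$. The same holds on the other legs. Starting from $j=1$, we find an index $i$ with $4t<i\le6t-1$ such that $c$ is adjacent to $x_i$, $y_i$ and $z_i$.

Put $f=x_i$. Each of the adjacent vertices $c,f$ has two legs of length $r$ available:
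$$c:\ (z_1,\dots,z_r),\ (z_i,\dots,z_{i+r-1});\qquad f:\ (x_{i-1},\dots,x_{i-r}),\ (x_{i+1},\dots,x_{i+r}).$$
These legs avoid $c$, $f$ and all the $y_j$.

Let $\{g,g'\}=\{c,f\}$, and suppose $g\sim y_j$ with $4t<j\le13t$. Apply (R) at $g$ with third leg $(y_j,y_{j+1},\dots)$. This gives $g\sim y_{j+d-1}$. Then apply (R) at $g'$ with third leg $(g,y_{j+d-1},y_{j+d-2},\dots,y_1)$. This gives $g'\sim y_{j+1}$.

Let $I=\{i,i+2,\dots,i+6t+2\}$. Then $|I|=3t+2$ and $\max I\le12t+1\le13t$. Alternating between $c$ and $f$ shows that $c\sim y_j$ for all $j\in I$. By symmetry, $c\sim x_j$ for all $j\in I$.

Finally, for $j,k\in I$, the vertex $x_j$ is the centre of an $r$-spider with legs
$$(x_{j-1},\dots,x_{j-r}),\qquad(x_{j+1},\dots,x_{j+r}),\qquad(c,y_k,y_{k+1},\dots).$$
By (R), $x_j\sim y_{k+d-2}$. These edges form a $K_{3t+2,3t+2}$. ∎

## 4. Dense subgraphs and their attachments

**Lemma 9.** *Let $T$ be a forest on $n$ vertices with a non-edge $uv$. Let $D$ be a connected graph of minimum degree greater than $n$ that closes $(T,uv)$. Then $D$ is complete or complete bipartite. In the latter case, $u$ and $v$ lie in one component of $T$, at odd distance.*

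*Proof.* If $u$ and $v$ lie in different components, any choice of distinct images for them extends greedily to an embedding of $T$. Then $D$ is complete.

Otherwise let $d$ be their distance, so $2\le d\le n-1$. Every embedding of the $u$–$v$ path extends greedily to $T$. Hence the ends of every path of length $d$ in $D$ are adjacent. The conclusion now also follows from [10, Lemma 3.5]; we give a short direct proof.

Let $a,b,c,e$ be a path in $D$. Greedily choose a path $b,c,y_1,\dots,y_{d-1}$ avoiding $a$ and $e$. It has length $d$, so $b\sim y_{d-1}$. The paths $a,b,y_{d-1},\dots,y_1$ and $e,c,y_1,\dots,y_{d-1}$ give $a\sim y_1$ and $e\sim y_{d-1}$. The path $a,y_1,\dots,y_{d-1},e$ then gives $a\sim e$.

So the ends of every path of length 3 are adjacent. By induction, the same holds for every path of odd length. If $D$ is bipartite, it is therefore complete bipartite. In this case $d$ is odd, because $D$ has a path of length $d$ and its ends are adjacent.

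If $D$ is not bipartite, its shortest odd cycle is a triangle. Let $K$ be a maximal clique with $|K|\ge3$. Suppose $w\notin K$ has a neighbour $a\in K$. Every other vertex of $K$ is joined to $w$ by a path of length 3, so $w$ is complete to $K$, a contradiction. Hence $K=V(D)$. ∎

Call a non-edge $uv$ of $H$ **loose** if, after possibly exchanging $u$ and $v$, there is an induced path $P$ in $H$ with the following properties:

- $P$ starts at $u$ and avoids $v$ (it may consist of $u$ alone);
- there is at most one edge between $P$ and $H-P$, and if it exists, it has the form $uu'$.

Note that $u'\ne v$.

*Every non-edge of an octopus is loose.* Orient its paths away from the clique. Choose $u$ outside the clique, and later than $v$ if both lie on the same path. Let $P$ be the final segment starting at $u$.

*Every non-edge of a tripod is loose unless both ends have degree 3.* Root each component at its vertex of degree 3, or at an end if it is a path. Name the ends so that $u$ has degree at most 2 and is not an ancestor of $v$. Let $P$ consist of $u$ and its descendants.

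The next lemma adapts the attachment arguments of [8, Section 3] to a single non-edge.

**Lemma 10.** *Let $|H|=n$, and let $G$ be a 2-connected graph that closes $(H,uv)$.*

**(a)** *If $uv$ is loose and $\omega(G)>n$, then $G$ is complete.*

**(b)** *If $H$ is a tripod, $G$ is a 2-atom and $\omega(G)>n$, then $G$ is complete.*

**(c)** *Suppose $H$ is a connected tripod and $u,v$ are at odd distance. Let $D$ be an induced complete bipartite subgraph of $G$ with both sides larger than $n$. If no vertex outside $D$ is complete to a side of $D$, then $G=D$.*

*Proof.* In each part we suppose the conclusion fails and embed $H$ so that $u$ and $v$ have non-adjacent images. In (a) and (b), let $K\ne V(G)$ be a maximal clique with $|K|>n$.

(a) Choose $w\notin K$ with a neighbour $a\in K$. Let $Q$ be a shortest path in $G-a$ from $w$ to $K\setminus\{a\}$, and let $b$ be its last vertex.

The vertex $w$ has a non-neighbour $y\in K\setminus\{a,b\}$. If $Q$ is a single edge, this follows from the maximality of $K$. Otherwise $a$ is the only neighbour of $w$ in $K$, and $|K|\ge3$.

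Map $P$ along $Q$, starting with $u\mapsto w$, until one of the two paths ends. Map $v$ to $y$, and map $u'$ to $a$ if $u'$ exists. Map all remaining vertices injectively to unused vertices of $K$. Every edge goes to $wa$, to an edge of $Q$, or into $K$. So this is the required embedding.

(b) By (a), we may assume that $u$ and $v$ are the centres of two components, so $n\ge8$. Let $C$ be a component of $G-K$. It has at least three neighbours in $K$, since $G$ is a 2-atom.

Attach three such neighbours as leaves to a spanning tree of $C$, and take the minimal subtree containing them. This gives a vertex $w\in C$ and three paths from $w$ to $K$ that share only $w$ and meet $K$ only in their last vertices. If $w$ has at least three neighbours in $K$, replace these paths by three single edges.

The vertex $w$ has a non-neighbour $y\in K$ on none of the three paths. If $w$ has at least three neighbours in $K$, this follows from the maximality of $K$. Otherwise it follows from $|K|>5$.

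Map $u$ to $w$, and map its three legs along the three paths as far as possible. Map $v$ to $y$, and map all remaining vertices injectively to unused vertices of $K$.

(c) The non-edge $uv$ is loose, and $u'$ exists because $H$ is connected. Choose $w,a,Q,b$ as in (a), with $V(D)$ in place of $K$. Let $A$ be the side of $D$ containing $a$.

Again $w$ has a non-neighbour $y\in A\setminus\{a,b\}$. If $Q$ is a single edge, this holds because $w$ is not complete to $A$. Otherwise $a$ is the only neighbour of $w$ in $D$.

Map $P$ along $Q$ as before, and map $u'\mapsto a$ and $v\mapsto y$. The vertices $u'$ and $v$ are at even distance in the tree $H-P$, which is consistent with $a,y\in A$. Map the rest of $H-P$, and any unmapped final segment of $P$, to unused vertices of $D$ on the sides dictated by parity. There is room because both sides are larger than $n$. ∎

## 5. Proofs of Theorems 1–3

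Call $(T,uv)$ a *$t$-rule* if $T$ is a tripod whose components are subgraphs of $S_t$, the pair $uv$ is a non-edge of $T$, and every component contains $u$ or $v$. Thus $|T|\le6t+2$.

Call $G$ *$t$-rich* if it contains $S_{17t}$, and $G-Z$ contains $S_t$ whenever $|Z|\le9t+3$.

**Proposition 11.** *Let $G$ be a 2-connected, $t$-rich graph that closes a $t$-rule $(T,uv)$.*

**(i)** *If $G$ is a 2-atom, then it is complete or complete bipartite.*

**(ii)** *If $G$ has an induced $K_{6t+3,6t+3}$, then it is complete bipartite.*

*Proof.* Put $n=|T|$. Let the *core* be the largest induced subgraph of $G$ with minimum degree greater than $n$. We first show that the core is nonempty.

If $T$ is connected, view it as a subtree of $S_t$. Then $G$ closes $(S_t,uv)$. Since $n\le3t+1$, the biclique given by Lemma 8 lies in the core.

Otherwise $T$ has two components, $T_u\ni u$ and $T_v\ni v$. Let $X$ be the set of images of $u$ under embeddings of $T_u$ in $G$, and define $Y$ in the same way for $v$ and $T_v$. Both sets are nonempty.

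Take $x\in X$ and a copy $C$ of $T_u$ in which $x$ is the image of $u$. Suppose $|N(x)\cap Y|\le n$. Then $Z=V(C)\cup(N(x)\cap Y)$ has at most $9t+3$ vertices, so $G-Z$ contains $T_v$. The image of $v$ in this copy belongs to $Y$. It is adjacent to $x$ because $G$ closes $(T,uv)$. It therefore lies in $Z$, a contradiction.

So each vertex of $X$ has more than $n$ neighbours in $Y$, and symmetrically each vertex of $Y$ has more than $n$ neighbours in $X$. Hence $X\cup Y$ lies in the core.

Now let $D$ be any component of the core. By Lemma 9, there are two possibilities.

- $D$ is complete. If $G$ is a 2-atom, then $G$ is complete by Lemma 10(b).
- $D$ is complete bipartite, $T$ is connected, and $u,v$ are at odd distance. Both sides of $D$ are larger than $n$. A vertex complete to a side belongs to the core, and hence to $D$. So $G=D$ by Lemma 10(c).

This proves (i). For (ii), take the component of the core containing the given induced biclique. It is not complete, so the second possibility holds. ∎

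**Lemma 12.** *Let $F,h,t,p$ be as in Theorem 1. If $G\in\mathrm{Si}(F)$ has pathwidth greater than $p$, then $G$ is $t$-rich and closes a $t$-rule.*

*Proof.* Deleting a vertex lowers pathwidth by at most one. Since $\mathrm{pw}(G)>51t$ and $|S_{17t}|=51t+1$, Fact 7 shows that $G$ is $t$-rich.

Since $\mathrm{pw}(G)\ge h-1$, the graph $G$ contains $F$. By Lemma 6, it closes $(F,uv)$ for some non-edge $uv$. Let $T$ be the union of the components of $F$ containing $u$ or $v$. If $Z$ is the image of an embedding of $T$, then
$$\mathrm{pw}(G-Z)\ge h-1-|T|=|F-T|-1.$$
By Fact 7, the embedding extends to $F$. Hence $G$ closes $(T,uv)$. ∎

**Proof of Theorem 1.** Combine Lemma 12 with Proposition 11(i). ∎

**Proof of Theorem 2.** Let $F=tS_t$ and $h=3t^2+t$. A complete bipartite graph without false twins is complete. So Theorem 1 gives $c(t)\le\max\{h-2,51t\}$. This maximum is $h-2$ for $t\ge17$ and $51t$ for $t\le16$.

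For the lower bound, let $t\ge3$. Obtain $G$ from $K_{h-1}$ by replacing one edge $xy$ with a path $x,w_1,w_2,y$. Then $G$ is not complete. It has a $K_{h-1}$ minor, so $\mathrm{tw}(G)\ge h-2$.

The graph $G$ has no false twins. Indeed, $w_1$ distinguishes $x$ from $y$, and in every other non-adjacent pair the degrees differ.

It is also a 2-atom. After deleting a clique of size at most 2, the remaining original vertices induce a connected graph. Separating $w_1$ from them requires deleting $x$ and one of $w_2,y$, and neither pair is a clique. The same argument applies to $w_2$.

Finally, let $u,v$ be the centres of two components of $F$. Suppose an embedding maps them to non-adjacent vertices. The images have degree at least 3, so they are $x$ and $y$. Every component of $F-\{u,v\}$ has at least three vertices, whereas $\{w_1,w_2\}$ is a component of $G-\{x,y\}$. So the embedding avoids $w_1$ and $w_2$. Only $h-1$ vertices remain, a contradiction. Thus $G$ closes $(F,uv)$, and $G\in\mathcal X_t$. ∎

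**Proof of Theorem 3.** Let $G\in\mathcal X_t$ be a 2-atom containing $(17t)S_{17t}$. Deleting at most $9t+3$ vertices leaves at least $8t-3\ge t$ of these spiders intact. Hence $G$ is $t$-rich, and every embedding of at most two components of $tS_t$ extends to $tS_t$. By Lemma 6, $G$ closes a $t$-rule, so Proposition 11(i) applies.

Conversely, in a complete or complete bipartite graph, the ends of every path of length 3 are adjacent. Lemma 6 therefore places all three kinds of graphs in $\mathcal X_{17t}$. ∎

The applications use the following consequence.

**Corollary 13.** *Let $F$ and $p$ be as in Theorem 1. Every block of a graph in $\mathrm{Si}(F)$ is complete bipartite, or has a tree decomposition in which each bag is a clique or has at most $p+1$ vertices.*

*Proof.* Let $B$ be a block that is not complete bipartite. We may assume $\mathrm{pw}(B)>p$. By Lemma 12 and Proposition 11(ii), $B$ has no induced $K_{6t+3,6t+3}$. So its induced complete bipartite subgraphs have pathwidth at most $6t+2\le p$.

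Split $B$ recursively along clique cutsets of size at most 2. The resulting pieces are induced 2-atoms. By Theorem 1, each is complete or has pathwidth at most $p$. A clique lies in some bag of any tree decomposition, so the decompositions of the pieces can be joined without changing any bag. ∎

## 6. Clique-width and twin-width

We use the following known facts.

- Bounded treewidth implies bounded clique-width [7].
- A hereditary class has bounded clique-width if the blocks of its members do [13].
- Bounded clique-width implies bounded twin-width, and first-order transductions preserve bounded twin-width [4].
- Cubic graphs have unbounded twin-width [5].

For a graph $J$, let $J_\ell$ be obtained by subdividing every edge with $\ell$ new vertices. Let $J_\ell^*$ be obtained from $J_\ell$ by making $V(J)$ a clique.

**Lemma 14.** *Suppose every graph in $M$ has at most $\ell$ vertices.*

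**(i)** *If $M$ contains no tripod, then $J_\ell\in\mathrm{Si}(M)$ for every cubic graph $J$.*

**(ii)** *If $M$ contains no octopus, then $J^*_\ell\in\mathrm{Si}(M)$ for every graph $J$.*

*Proof.* (i) Every subgraph of $J_\ell$ on at most $\ell$ vertices is a tripod.

(ii) Let $H$ be an si-subgraph of $J^*_\ell$ with $|H|\le\ell$. Let $K$ be the set of vertices of $H$ that have degree at least 3 or lie on a cycle. The subdivision vertices of $J_\ell^*$ have degree 2 and lie only on cycles longer than $\ell$. So every embedding of $H$ maps $K$ into the clique $V(J)$. By Lemma 6, $K$ is a clique of $H$.

Each component of $H-K$ is a path, and only its ends can have neighbours in $K$. Two edges from such a path to $K$ would put its vertices on a cycle. Hence $H$ is an octopus. ∎

**Proof of Theorem 4.** The implications $4\Rightarrow1\Rightarrow2$ follow from the facts above.

For $2\Rightarrow3$, suppose that statement 3 fails. By Lemma 14, for some fixed $\ell$ the class contains $J_\ell$ for all cubic $J$, or contains $J_\ell^*$ for all cubic $J$. In either case a first-order transduction recovers $J$: colour $V(J)$, and join two coloured vertices when a path with exactly $\ell$ internal vertices, all uncoloured, connects them. Hence the twin-width is unbounded.

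For $3\Rightarrow4$, let $F\in M$ be a tripod and $O\in M$ an octopus. Let $B$ be a block with $\omega(B)>|O|$. It contains $O$, so by Lemma 6 it closes $(O,uv)$ for some non-edge $uv$. This non-edge is loose, so $B$ is complete by Lemma 10(a). By Corollary 13, every block that is neither complete nor complete bipartite therefore has treewidth at most $\max\{p,|O|\}$. ∎

## 7. Algorithms

The *tree-independence number* of a graph is the least $k$ for which it has a tree decomposition with no independent set of size $k+1$ in a bag. The following problems are polynomial on graphs of bounded tree-independence number.

- **(A1)** For fixed $r$ and a fixed $\mathrm{CMSO}_2$ sentence $\psi$, find a maximum-weight induced subgraph with clique number at most $r$ that satisfies $\psi$ (Lima et al. [12]).
- **(A2)** Given a list of connected subgraphs with nonnegative weights, find a maximum-weight subfamily whose members are pairwise disjoint and non-adjacent (Dallard, Milanič and Štorgel [9], with the decomposition computed by Yolov's algorithm [16]).

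By Corollary 13, every block of a graph in $\mathrm{Si}(F)$ is complete bipartite or has tree-independence number at most $p+1$.

**Proof of Theorem 5(a).** Let $F\in M$ be a tripod. Obtain $F^+$ from $F$ by adding two adjacent vertices complete to $F$. Then $F^+$ is 2-connected, has clique number at most 4, and is not an induced subgraph of $G$.

Construct $G'$ by treating each complete bipartite block of $G$, with nonempty sides $A$ and $B$, as follows. Delete its edges. Add adjacent vertices $a,b$, with $a$ complete to $A$ and $b$ complete to $B$. Attach a fresh copy of $F^+$ at each of $a$ and $b$, by identifying that vertex with one vertex of the copy. Let $W$ be the set of all new vertices.

The blocks of $G'$ are the untreated blocks of $G$, single edges, and copies of $F^+$. So $G'$ has bounded tree-independence number.

Let $X\subseteq V(G)$. In $G'[X\cup W]$, the set $W$ consists exactly of the vertices lying in an induced $F^+$. Two vertices of $X$ are adjacent in $G$ exactly when they are adjacent in $G'$ or are joined by a path of length 3 with both internal vertices in $W$. These conditions are first-order. Hence there is a fixed $\mathrm{MSO}_1$ sentence $\psi$ such that $G'[X\cup W]\models\psi$ if and only if $X$ is feasible in $G$.

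Give each vertex of $W$ a weight larger than the total weight of $G$. Apply (A1) to $G'$ with $\psi$ and the clique bound $\max\{r,4\}$. If a feasible $X$ exists, the optimum contains $W$, and removing $W$ gives an optimum for $G$. Otherwise no solution contains $W$. ∎

**Proof of Theorem 5(b).** Suppose $M$ contains no tripod, and let $M'$ be the set of its bipartite members. By [8, Theorem 19], Maximum Induced Matching is NP-hard on the bipartite graphs in $\mathrm{Si}(M')$. All these graphs belong to $\mathrm{Si}(M)$.

Now suppose $M$ contains a tripod. We solve a more general problem. Vertices and edges have arbitrary rational weights, and we seek a maximum-weight *packing*: a family of single vertices and edges that are pairwise disjoint and non-adjacent. Setting all vertex weights to zero gives the induced matching problem.

The problem is polynomial on every induced subgraph of a block. In a complete bipartite block, a packing is one edge or a set of vertices on one side. In any other block, discard the members of negative weight and use (A2).

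We may assume $G$ is connected and has more than one block. Let $B$ be a leaf block with cut vertex $z$. Compute:

- $\alpha$, the optimum in $B-z$;
- $\beta$, the optimum in $B-N[z]$;
- $\gamma$, the optimum among packings of $B$ that cover $z$.

To compute $\gamma$, try each vertex or edge of $B$ covering $z$ and delete its closed neighbourhood.

Now delete $V(B)\setminus\{z\}$. Give the vertex $z$ weight $\gamma-\alpha$, and add $\beta-\alpha$ to the weight of every remaining edge at $z$. The old optimum equals the new optimum plus $\alpha$. Indeed, the best contribution of $B$ is $\alpha$ if $z$ is uncovered, $\beta$ if $z$ is covered by an edge outside $B$, and $\gamma$ if $z$ is covered inside $B$. In the last case, the restrictions outside $B$ are exactly those of choosing the single vertex $z$.

Repeat until one block remains, and recover a packing by undoing the reductions. After scaling the weights to integers, each step adds $O(\log|G|)$ bits to them. So the running time is polynomial. ∎

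**Proof of Theorem 5(c).** If $M$ contains a tripod and an octopus, the clique-width is bounded by Theorem 4. Dominating Set is polynomial on such classes [6, 15].

If $M$ contains no tripod, the problem is NP-hard already on the graphs with no subgraph in $M$ [1].

If $M$ contains no octopus, fix $\ell=3q+1\ge4$ large enough for Lemma 14. Let $J$ be a graph with $m\ge1$ edges and vertex cover number $\tau$. We claim that $J^*_\ell$ has domination number $qm+\tau$. This gives a reduction from Vertex Cover.

A vertex cover of $J$ dominates the clique $V(J)$ and one end of each path of subdivision vertices. The other $3q$ vertices of each path can be dominated by $q$ vertices. This proves the upper bound.

Conversely, a dominating set $D$ contains at least $q$ subdivision vertices from each edge of $J$. It contains at least $q+1$ if neither end of that edge belongs to $D$. If there are $s$ edges of the latter kind, then
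$$|D|\ge qm+|D\cap V(J)|+s\ge qm+\tau.\qquad∎$$
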